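\documentclass[aps,onecolumn,11pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\TH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\begin{document}

\title{\large\bf Which observer weighs a black hole? The Wang--Yau mass of cosmological black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wang--Yau mass of a 2-surface is the infimum of an energy over an infinite-dimensional family of observers. Even for a round sphere in the Schwarzschild spacetime, the obvious observer was known to minimize the energy only locally and among axisymmetric competitors. We prove that it is the global minimizer for every untrapped symmetry sphere of radius $R$ and Misner--Sharp mass $M\geq0$ in any spherically symmetric spacetime. The mass is therefore $R(1-\sqrt{1-2M/R})$. The same holds in the quasi-spherical Szekeres models. This follows from a sharp lower bound which needs no symmetry, no energy condition and no information about the interior of the surface. In particular, the Wang--Yau mass of a time-flat surface is at least its Hawking mass whenever the latter is non-negative. The main tool is an extension of Minkowski's inequality to convex surfaces carrying a time function. As an application we obtain the exact mass profile of an LTB black hole between its apparent horizon and the cosmological one.
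\end{abstract}
\maketitle

\section{Introduction}

How much mass lies inside a sphere surrounding a black hole in an expanding universe? There is no asymptotically flat region in which to measure it, so the answer has to be quasi-local. Firouzjaee, Parsi Mood and Mansouri \cite{FPM} compared the Misner--Sharp \cite{MS}, Hawking \cite{Haw}, Brown--York \cite{BY} and Liu--Yau \cite{LY} masses numerically in three Lema\^itre--Tolman--Bondi (LTB) models. The masses roughly agree near the void around the structure and differ substantially elsewhere. The Brown--York mass has maxima near the black hole horizon, the void and the cosmological horizon. Further comparisons have been made for cosmological spacetimes \cite{LFH} and black hole interiors \cite{GY}.

Part of the disagreement is due to the choice of observer. The Brown--York mass depends on a slicing. The Liu--Yau mass does not, but it can be positive in flat spacetime \cite{OST}. Wang and Yau \cite{WY} removed both defects. They assign an energy $E(\tau)$ to each observer, represented by a time function $\tau$ on the surface, and define the mass as the infimum of $E$.

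This infimum is hard to compute, because $E$ is a nonlinear and nonlocal functional of $\tau$. For a symmetry sphere of positive mass, constant $\tau$ is a critical point. It is a local minimum by the work of Miao, Tam and Xie \cite{MTX} and of Chen, Wang and Yau \cite{CWY}. The latter authors also proved that it minimizes $E$ among axisymmetric time functions. They reduced the general case to the positivity of $E$ for a surface in Euclidean space, and left open whether a non-axisymmetric observer can do better. Minimality within a restricted class near a horizon was proved in \cite{Chen}.

The known positivity theorems, including the recent one of Chow \cite{Chow}, do not close this gap. They require a generalized mean curvature, obtained by solving Jang's equation in the interior, to be positive. Whether $E$ is bounded below without such admissibility conditions is recorded as open in \cite{ZAY}, where the relation to the Hawking mass is also raised. The sign condition cannot simply be dropped from these proofs, since the Shi--Tam inequality \cite{ST} on which they rest is false without a lower bound on the mean curvature \cite{Wang}.

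Our aim is to solve the minimization problem for all the untrapped symmetry spheres of these models, and to bound the infimum for surfaces without symmetry. We do not use Jang's equation. Section II recalls the definitions and states the general bound, Theorem \ref{main}, which is proved in section III. Section IV evaluates the mass for LTB and all other spherically symmetric metrics (Theorem \ref{sphere}). Section V applies the results to cosmological black holes, and section VI discusses them. We set $G=c=1$, and all surfaces and metrics are smooth.

\section{Quasi-local mass definitions}

Let $\Sigma$ be a spacelike topological 2-sphere with metric $\sigma$, area element $dA$ and area $4\pi R^2$. On $\Sigma$, the operators $\nabla$, $\Delta$ and $\mathrm{div}$ refer to $\sigma$. We assume that the mean curvature vector $H$ is spacelike, so that $|H|>0$. Let $\alpha_H$ be the connection one-form of the normal bundle in the orthonormal frame determined by $H$. The surface is called \emph{time-flat} if $\mathrm{div}\,\alpha_H=0$ \cite{BJ}. Surfaces in a time-symmetric slice are examples.

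\subsection{Misner--Sharp and Hawking masses}

The Hawking mass is
\begin{equation}\label{haw}
m_H=\frac R2\Big(1-\frac1{16\pi}\int_\Sigma|H|^2dA\Big).
\end{equation}
On a symmetry sphere of a spherically symmetric spacetime it equals the Misner--Sharp mass $M$, defined by $1-2M/R=\partial^\mu R\,\partial_\mu R$.

\subsection{Brown--York and Liu--Yau masses}

A metric $g$ of positive Gauss curvature on $\Sigma$ is induced by a strictly convex surface in $\mathbb R^3$, unique up to congruence \cite{Weyl}. We call this surface the Weyl embedding of $g$. Let $k_g$ be the sum of its principal curvatures, and put
\begin{equation}
\TH(g)=\int_\Sigma k_g\,dA_g .
\end{equation}
If $\sigma$ has positive curvature, the Liu--Yau mass is
\begin{equation}
m_{LY}=\frac1{8\pi}\Big(\TH(\sigma)-\int_\Sigma|H|\,dA\Big).
\end{equation}
The Brown--York mass is obtained on replacing $|H|$ by the mean curvature of $\Sigma$ in a chosen slice.

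\subsection{Wang--Yau mass}

Let $\CC$ be the set of smooth functions $\tau$ on $\Sigma$ for which $\sigma+d\tau^2$ has positive Gauss curvature. Each $\tau\in\CC$ is the time coordinate of an isometric embedding of $\sigma$ into Minkowski space with convex spatial projection. Its Wang--Yau energy is \cite{WY,CWY}
\begin{equation}\label{E}
8\pi E(\tau)=\TH(\sigma+d\tau^2)-P(\tau),
\end{equation}
where, with $w=\sqrt{1+|\nabla\tau|^2}$,
\begin{equation}\label{P}
P(\tau)=\min_{\theta\in C^\infty(\Sigma)}\int_\Sigma\big[\,w|H|\cosh\theta-\nabla\tau\cdot\nabla\theta-\alpha_H(\nabla\tau)\big]dA .
\end{equation}
Integrating the middle term by parts shows that the minimum is attained at $\sinh\theta=-\Delta\tau/(w|H|)$. This is the canonical gauge in which the energy is usually written. We call the two terms in (\ref{E}) the reference term and the physical term. Adding a constant to $\tau$ changes neither, and $E(0)=m_{LY}$.

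The mass $m_{WY}$ is the infimum of $E$ over the admissible time functions. The definitions of admissibility in \cite{WY} and \cite{Chow} both select subsets of $\CC$. Our lower bounds hold on all of $\CC$, and our upper bounds use only $\tau=0$. We may therefore take $m_{WY}$ to be the infimum over $\CC$, or over any subset of $\CC$ which contains the constants when $\sigma$ has positive curvature. For such $\sigma$, the constants are admissible in the sense of \cite{Chow} whenever $\Sigma$ is the mean convex boundary of a compact spacelike hypersurface. The class $\CC$ has the advantage of making sense also when $\Sigma$ encloses a singularity.

Choose a solution $\varphi$ of $\Delta\varphi=\mathrm{div}\,\alpha_H$, and define $W>0$ by
\begin{equation}\label{W}
W^2=\frac1{16\pi}\int_\Sigma|H|^2e^{2|\varphi|}dA .
\end{equation}
The additive constant in $\varphi$ is arbitrary. For a time-flat surface we take $\varphi=0$, so that $W^2=1-2m_H/R$.

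\begin{theorem}\label{main}
Let $\Sigma$ be a spacelike 2-sphere with spacelike mean curvature vector in any spacetime. If $W\le1$, then for every $\tau\in\CC$
\begin{equation}\label{bound}
E(\tau)\ \ge\ \frac{1-W}{8\pi}\,\TH(\sigma+d\tau^2)\ \ge\ (1-W)R .
\end{equation}
If $W<1$ and $\tau$ is not constant, the second inequality is strict. In particular, a time-flat surface with $m_H\ge0$ satisfies
\begin{equation}\label{wyhaw}
m_{WY}\ \ge\ R\Big(1-\sqrt{1-\frac{2m_H}R}\Big)\ \ge\ m_H .
\end{equation}
\end{theorem}

For the single observer $\tau=0$, the bound follows from the Cauchy--Schwarz inequality and Minkowski's inequality $\TH(\sigma)\ge8\pi R$. This is the known comparison of the Brown--York and Hawking masses \cite{Miao09}. The content of the theorem is that the bound holds for every observer.

\section{Lower bound for the Wang--Yau energy}

We shall bound the reference term from below, and the physical term from above, in terms of one explicit quantity. This quantity depends only on how the values of $\tau$ are distributed over $\Sigma$.

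\subsection{Conformally related convex surfaces}

We use two results of Shi and Tam. Mean curvatures are taken with respect to the unit normal $\nu$ pointing towards infinity.

\emph{Extension} (\cite{ST}, Theorem 2.1 and Lemma 4.2). Let $g$ have positive Gauss curvature and let $h>0$ be a smooth function on $\Sigma$. The exterior $X$ of the Weyl embedding of $g$ carries a scalar-flat, asymptotically flat metric whose boundary has metric $g$ and mean curvature $h$. Its ADM mass satisfies
\begin{equation}\label{ext}
8\pi m_X\le\TH(g)-\int_\Sigma h\,dA_g .
\end{equation}

\emph{Positive mass theorem with a corner} (\cite{ST}, Theorem 3.1; see also \cite{Miao02}). Suppose that a compact 3-manifold and an asymptotically flat exterior, both scalar-flat, induce the same metric and the same mean curvature on their common boundary. Then the ADM mass of the exterior is non-negative.

\begin{lemma}\label{conf}
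Let $g$ and $g'=\omega^{-2}g$ both have positive Gauss curvature, where $\omega$ is a smooth positive function. Then
\begin{equation}
\int_\Sigma\frac{k_{g'}}{\omega}\,dA_g\le\TH(g).
\end{equation}
\end{lemma}

The lemma is suggested by two results on the Dirac operator of $\Sigma$: the conformal eigenvalue bound of Hijazi and Montiel \cite{HM}, and Raulot's bound of the first eigenvalue by the total mean curvature \cite{Raulot}. Like Raulot, we apply the Shi--Tam extension to data for which no isometric filling is given. In place of spinors we use a harmonic conformal factor, in the spirit of \cite{Bray}.

\begin{proof}
Let $\Omega$ be the Euclidean convex body bounded by the Weyl embedding of $g'$. Let $X$ be the extension of $g$ with $h=k_{g'}/\omega$. By (\ref{ext}) it suffices to show that $m_X\ge0$.

Minimize
\[
D=\int_\Omega|dv|^2+\int_X|du|^2
\]
over pairs with $v\in H^1(\Omega)$, $du\in L^2(X)$, $u-1\in L^6(X)$, and $v=\sqrt\omega\,u$ on $\Sigma$. The Sobolev inequality on $X$ controls $u-1$, hence the boundary values of $u$ and $v$, and hence $v$. So $D$ is coercive and strictly convex on this affine space, and it has a unique minimizer. The pair $(|v|,|u|)$ has the same energy, so $u,v\ge0$. Both functions are harmonic, and
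\begin{equation}\label{trans}
v=\sqrt\omega\,u,\qquad \sqrt\omega\,\partial_\nu v\,dA_{g'}=\partial_\nu u\,dA_g\qquad\text{on }\Sigma .
\end{equation}
Dividing $v$ by a smooth positive extension of $\sqrt\omega$ turns this into a standard elliptic transmission problem, with coefficients smooth up to $\Sigma$ on each side. Hence $u$ and $v$ are smooth up to $\Sigma$ \cite{LU}.

By the strong maximum principle $u>0$ in the interior of $X$. If $u$ vanished at a point of $\Sigma$, Hopf's lemma would give $\partial_\nu u>0$ there. But $v\geq0$ would vanish at the same point, giving $\partial_\nu v\le0$, contrary to (\ref{trans}). Thus $u>0$ on $\Sigma$, and then $v>0$ on $\Omega$.

Multiply the metric of $\Omega$ by $v^4$ and that of $X$ by $u^4$. Both remain scalar-flat. Their boundary metrics agree, since $v^4g'=u^4g$. The new mean curvatures, multiplied by the new area element, are
\[
(k_{g'}v^2+4v\,\partial_\nu v)\,dA_{g'}\qquad\text{and}\qquad(hu^2+4u\,\partial_\nu u)\,dA_g .
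\]
They agree by (\ref{trans}) and $dA_{g'}=\omega^{-2}dA_g$.

At infinity $u=1+a/|x|+O(|x|^{-3/2})$ for a constant $a$, with the corresponding decay of derivatives. The new exterior therefore has mass $m_X+2a$, and the positive mass theorem gives $m_X+2a\ge0$. In Green's formula for $D$ the two integrals over $\Sigma$ cancel by (\ref{trans}), leaving $D=-4\pi a$. Hence $m_X\ge D/2\pi\ge0$.
\end{proof}

\subsection{The reference term}

In this subsection $g=\sigma+d\tau^2$ has positive Gauss curvature $K_g$. Define $\delta\in[0,\pi/2)$ by $\sin\delta=|d\tau|_g$, so that
\begin{equation}
dA=\cos\delta\,dA_g .
\end{equation}
Integrals in $t$ run over $[\tau_{\min},\tau_{\max}]$.

Lemma \ref{conf} provides maps from $\Sigma$ to the unit sphere with any prescribed positive Jacobian and with total stretching at most $\TH(g)$. We apply the isoperimetric inequality to the images of the level curves of $\tau$.

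\begin{lemma}\label{level}
Let $q\ge0$ be integrable with $\int_\Sigma q\,dA=4\pi$, and define $\vartheta(t)\in[0,\pi]$ by
\begin{equation}\label{theta}
2\pi\big(1-\cos\vartheta(t)\big)=\int_{\{\tau<t\}}q\,dA .
\end{equation}
Then, for every continuous function $\beta(t)$ with values in $[0,\pi/2]$,
\begin{equation}\label{lev}
\TH(g)\ge2\int_\Sigma\sqrt{q\cos\beta(\tau)}\;dA+2\pi\int\sin\beta(t)\sin\vartheta(t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $q$ is smooth and positive. By the Gauss--Bonnet theorem we can solve
\[
\Delta_g\log\omega=q\cos\delta-K_g .
\]
The metric $g'=\omega^{-2}g$ has $K_{g'}dA_{g'}=q\,dA$, so its curvature is positive. The Gauss map $N:\Sigma\to S^2$ of its Weyl embedding is a diffeomorphism which pulls the standard area element back to $q\,dA$.

Let $\lambda_1\ge\lambda_2>0$ be the singular values of $dN$ with respect to $g$. They are the principal curvatures of that embedding divided by $\omega$. Using Lemma \ref{conf} we get
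\begin{equation}\label{sing}
\lambda_1\lambda_2=q\cos\delta,\qquad\int_\Sigma(\lambda_1+\lambda_2)\,dA_g\le\TH(g).
\end{equation}
With $\beta=\beta(\tau)$, we have at every point
\begin{align}
\lambda_1+\lambda_2&\ge\lambda_1\cos(\beta-\delta)+\lambda_2\nonumber\\
&=(\lambda_1\cos\beta\cos\delta+\lambda_2)+\lambda_1\sin\beta\sin\delta\nonumber\\
&\ge2\sqrt{q\cos\beta}\,\cos\delta+\lambda_1\sin\beta\,|d\tau|_g .\label{point}
\end{align}
Integrate against $dA_g$. The first term gives the first term of (\ref{lev}). By the coarea formula the second gives
\[
\int\sin\beta(t)\Big(\int_{\{\tau=t\}}\lambda_1\,ds_g\Big)dt .
\]
For a regular value $t$, the inner integral is at least the length of $N(\{\tau=t\})$. This curve, which may be disconnected, bounds a region of area $2\pi(1-\cos\vartheta(t))$. By the isoperimetric inequality on $S^2$, its length is at least $2\pi\sin\vartheta(t)$. Almost every $t$ is regular, so (\ref{lev}) follows.

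A general $q$ is an $L^1$ limit of smooth positive functions $q_j$ with integral $4\pi$. Then $\sqrt{q_j}\to\sqrt q$ in $L^2$ and $\vartheta_j\to\vartheta$ uniformly, so (\ref{lev}) passes to the limit.
\end{proof}

There are unique numbers $t_-<\tau_{\min}$ and $t_+>\tau_{\max}$ such that $r_1=\tau-t_-$ and $r_2=t_+-\tau$ satisfy
\begin{equation}\label{norm}
\int_\Sigma\frac{dA}{r_1^2}=\int_\Sigma\frac{dA}{r_2^2}=4\pi .
\end{equation}
Indeed, each integral is continuous and strictly monotone in $t_\pm$, and tends to zero as $t_\pm\to\pm\infty$. It diverges as $t_\pm$ approaches the extreme value of $\tau$, because near an extremum $\tau$ differs from that value by at most a constant times the squared distance. Put
\begin{equation}
\gamma=\frac{t_+-t_-}2,\qquad I=\frac12\int_\Sigma\Big(\frac1{r_1}+\frac1{r_2}\Big)dA .
\end{equation}

\begin{proposition}\label{mink}
For every metric $\sigma$ on $\Sigma$ and every $\tau\in\CC$,
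\begin{equation}\label{minkeq}
\TH(\sigma+d\tau^2)\ge4\pi\gamma+I .
\end{equation}
\end{proposition}

For constant $\tau$ we have $r_1=r_2=\gamma=R$, and (\ref{minkeq}) is Minkowski's inequality. The choices in the proof are modelled on a round sphere in flat spacetime seen by a boosted observer. Its spatial projection is a prolate spheroid, $r_1$ and $r_2$ are the distances to the foci, and the angles $\psi_1,\psi_2$ below are the polar angles about the foci.

\begin{proof}
We may assume that $\tau$ is a Morse function. To see this, keep $g$ fixed, approximate $\tau$ smoothly by Morse functions $\tau_j$, and put $\sigma_j=g-d\tau_j^2$. The left side of (\ref{minkeq}) is unchanged. The numbers $t_\pm$ converge, by the strict monotonicity noted above, and so does the right side.

For $i=1,2$ define $\psi_i(t)\in[0,\pi]$ by
\begin{equation}\label{psi}
2\pi\big(1-\cos\psi_i(t)\big)=\int_{\{\tau<t\}}\frac{dA}{r_i^2}.
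\end{equation}
These functions increase strictly and continuously from $0$ to $\pi$. They are smooth away from the finitely many critical values of $\tau$, and hence absolutely continuous. The area $A(t)$ of $\{\tau<t\}$ is absolutely continuous for the same reason, and $2\pi\sin\psi_i\,d\psi_i/dt=r_i^{-2}\,dA/dt$. Set
\[
\vartheta=\frac{\psi_1+\psi_2}2,\qquad\beta=\frac{|\psi_1-\psi_2|}2,\qquad
q=\frac{\sin\vartheta}2\Big(\frac1{r_1^2\sin\psi_1}+\frac1{r_2^2\sin\psi_2}\Big).
\]
Evaluated at $t=\tau$, the function $q$ is defined almost everywhere on $\Sigma$. It satisfies $q\,dA/dt=2\pi\sin\vartheta\,d\vartheta/dt$. So $q$ has integral $4\pi$, equation (\ref{theta}) holds, and Lemma \ref{level} applies.

Since $2\sin\vartheta\cos\beta=\sin\psi_1+\sin\psi_2$, the Cauchy--Schwarz inequality gives
\[
4q\cos\beta=(\sin\psi_1+\sin\psi_2)\Big(\frac1{r_1^2\sin\psi_1}+\frac1{r_2^2\sin\psi_2}\Big)\ge\Big(\frac1{r_1}+\frac1{r_2}\Big)^2 .
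\]
The first term of (\ref{lev}) is therefore at least $2I$.

For the second term we use $2\sin\vartheta\sin\beta=|\cos\psi_2-\cos\psi_1|$. By (\ref{psi}) and Fubini's theorem, this term is at least
\[
\pi\int(\cos\psi_2-\cos\psi_1)\,dt=\frac12\int_\Sigma(\tau_{\max}-\tau)\Big(\frac1{r_1^2}-\frac1{r_2^2}\Big)dA .
\]
Now $\tau_{\max}-\tau=(\tau_{\max}-t_-)-r_1=r_2-(t_+-\tau_{\max})$. By (\ref{norm}), the right side equals $2\pi(t_+-t_-)-I=4\pi\gamma-I$. Adding the two estimates proves (\ref{minkeq}).
\end{proof}

\subsection{The physical term}

\begin{proof}[Proof of Theorem \ref{main}]
Add a constant to $\tau$ so that $t_\pm=\pm\gamma$. Then $|\tau|<\gamma$ and
\begin{equation}\label{I}
I=\int_\Sigma\frac{\gamma}{\gamma^2-\tau^2}\,dA .
\end{equation}
Put $\Gamma=\gamma/W\ge\gamma$ and $\chi=\mathrm{artanh}(\tau/\Gamma)$. We use $\theta=\chi-\varphi$ as a trial function in (\ref{P}).

The term containing $\alpha_H$ cancels, because $\int\alpha_H(\nabla\tau)\,dA=\int\nabla\varphi\cdot\nabla\tau\,dA$. Moreover
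\[
\cosh(\chi-\varphi)\le e^{|\varphi|}\cosh\chi,\qquad
\nabla\tau\cdot\nabla\chi=(w^2-1)\frac{\cosh^2\chi}\Gamma,\qquad
\frac{\cosh^2\chi}\Gamma=\frac\Gamma{\Gamma^2-\tau^2}.
\]
Writing $y=w\cosh\chi$ and $\kappa=|H|e^{|\varphi|}$, we obtain
\begin{align}
P(\tau)&\le\int_\Sigma\Big[\kappa y-\frac{y^2}\Gamma+\frac\Gamma{\Gamma^2-\tau^2}\Big]dA\nonumber\\
&=\int_\Sigma\Big[\frac{\Gamma\kappa^2}4+\frac\Gamma{\Gamma^2-\tau^2}-\frac1\Gamma\Big(y-\frac{\Gamma\kappa}2\Big)^2\Big]dA .\label{square}
\end{align}
Drop the square and use $\int\kappa^2dA=16\pi W^2$. Since $W\le1$, Proposition \ref{mink} gives
\begin{equation}\label{chain}
P(\tau)\le4\pi W\gamma+\int_\Sigma\frac{W\gamma}{\gamma^2-W^2\tau^2}\,dA\le W(4\pi\gamma+I)\le W\,\TH(\sigma+d\tau^2).
\end{equation}
This is the first inequality in (\ref{bound}).

By (\ref{I}), $I\ge4\pi R^2/\gamma$, with strict inequality unless $\tau\equiv0$. Hence
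\[
\TH(\sigma+d\tau^2)\ge4\pi\Big(\gamma+\frac{R^2}\gamma\Big)\ge8\pi R ,
\]
which gives the second inequality and its strictness. Finally, (\ref{wyhaw}) follows from $W^2=1-2m_H/R$ and $1-\sqrt{1-x}\ge x/2$.
\end{proof}

\section{LTB metric}

The LTB metric describes spherically symmetric dust of density $\rho$:
\begin{equation}\label{ltb}
ds^2=-dt^2+\frac{R'^2}{1+f(r)}\,dr^2+R(t,r)^2d\Omega^2,\qquad
\dot R^2=f+\frac{2M(r)}R,\qquad M'=4\pi\rho R^2R' .
\end{equation}
From now on $t$ is cosmic time, and a dot and a prime stand for $\partial_t$ and $\partial_r$.

\subsection{Hawking and Liu--Yau masses}

A sphere of constant $t$ and $r$ has mean curvature $2\sqrt{1+f}/R$ in the slice and expansion $2\dot R/R$ along $\partial_t$. Its mean curvature vector is spacelike exactly when it is untrapped, that is, when $R>2M$. The one-form $\alpha_H$ is invariant under rotations and so vanishes. The data of the sphere are therefore
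\begin{equation}\label{data}
\sigma=R^2d\Omega^2,\qquad|H|=\frac{2W}R,\qquad\alpha_H=0,\qquad W=\sqrt{1-\frac{2M}R}.
\end{equation}
They give $m_H=M$ and $m_{LY}=R(1-W)$. The same data describe an untrapped symmetry sphere in any spherically symmetric spacetime, whatever its matter content.

\subsection{Wang--Yau mass}

\begin{theorem}\label{sphere}
Let $\Sigma$ have the data (\ref{data}), with $R>2M$.

(i) If $M\ge0$, then
\begin{equation}\label{mass}
m_{WY}=R\Big(1-\sqrt{1-\frac{2M}R}\Big),
\end{equation}
and every $\tau\in\CC$ satisfies
\begin{equation}\label{kin}
E(\tau)\ge\frac{m_{WY}}{4\pi R^2}\int_\Sigma\sqrt{1+|\nabla\tau|^2}\;dA .
\end{equation}

(ii) If $M>0$, the only minimizers in $\CC$ are the constants. If $M=0$, they are the sums of a constant and a spherical harmonic of degree one.

(iii) If $M<0$, then $E$ is unbounded below on $\CC$.
\end{theorem}

\begin{proof}
For $M\geq0$, Theorem \ref{main} gives $E(\tau)\ge R(1-W)=E(0)$, which is (\ref{mass}).

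Write $P_W$ for the physical term of the data (\ref{data}) at fixed $R$. As in \cite{CWY}, we compare with the Euclidean sphere $W=1$. Since $\cosh\theta\ge1$ in (\ref{P}),
\begin{equation}\label{mono}
P_{W_2}(\tau)-P_{W_1}(\tau)\ge\frac{2(W_2-W_1)}R\int_\Sigma w\,dA\qquad\text{for }W_2\ge W_1 .
\end{equation}
Take $W_2=1$ and $W_1=W$, and use $P_1(\tau)\le\TH(\sigma+d\tau^2)$ from (\ref{chain}). This proves (\ref{kin}), and with it the case $M>0$ of (ii).

Let $M=0$. Spherical harmonics of degree one are the time functions of boosted inertial observers on a round sphere in Minkowski space. They belong to $\CC$ and have $E=0$ \cite{WY}.

Conversely, suppose that $E(\tau)=0$ and $\tau$ is not constant, and normalize $\tau$ as in (\ref{I}). The square in (\ref{square}) must vanish, so $w\cosh\chi=\gamma/R$. This reads
\[
R^2|\nabla\tau|^2=b^2-\tau^2,\qquad b^2=\gamma^2-R^2 .
\]
The extreme values of $\tau$ are thus $\pm b$, with $b>0$. The function $R\arccos(\tau/b)$ is continuous and has unit gradient wherever $|\tau|<b$. So it is 1-Lipschitz, and its range is $[0,\pi R]$. On a round sphere of radius $R$, such a function takes its extreme values at antipodal points and equals the distance from one of them. Hence $\tau$ is a spherical harmonic of degree one.

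If $M<0$, take $\tau$ of degree one, so that $\TH(\sigma+d\tau^2)=P_1(\tau)$. Then (\ref{mono}) gives $8\pi E(\tau)\le-2(W-1)R^{-1}\int w\,dA$. This tends to $-\infty$ as the amplitude of $\tau$ grows.
\end{proof}

\section{Mass of evolving black holes in an FRW universe}

\subsection{Example I: LTB black holes}

Consider any LTB model with $M>0$, such as the three models of \cite{FPM}. Fix $t$ and an untrapped interval of radii on which $R'>0$. Write $m=m_{WY}$, and let $\bar\rho=3M/(4\pi R^3)$ be the mean enclosed density. Equation (\ref{mass}) gives
\begin{equation}\label{rel}
M=m-\frac{m^2}{2R},\qquad\frac mM=\frac2{1+W}.
\end{equation}
These relations are familiar for the static Brown--York energy and the Liu--Yau mass \cite{BY,OM}. By Theorem \ref{sphere} they hold for the minimum over all observers. Differentiating along the slice, with $dM/dR=4\pi\rho R^2$, we find
\begin{equation}\label{slope}
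\frac{dm}{dR}=\frac{4\pi R^2}W(\rho-\rho_*),\qquad
\rho_*=\frac{m^2}{8\pi R^4}=\frac{\bar\rho}3\,\frac{1-W}{1+W},\qquad
\frac{dW^2}{dR}=8\pi R\Big(\frac{\bar\rho}3-\rho\Big).
\end{equation}
The features seen numerically in \cite{FPM} have the following exact counterparts.

\emph{The horizons.} Suppose the interval ends at an apparent horizon, of the black hole or of the cosmology, where $W^2$ has a simple zero. Then $W$ vanishes like the square root of the distance in $R$ to that end. So $m=R(1-W)$ rises to the value $2M$ with infinite slope, and each such horizon is a one-sided maximum of the mass.

\emph{Agreement near the void.} We always have $M<m<2M$, and $m/M$ decreases as $W$ grows. Between two horizons, the Wang--Yau and Misner--Sharp masses thus agree best where $W$ is largest. By (\ref{slope}), $\rho=\bar\rho/3$ at that radius.

\emph{A maximum at the void.} An interior maximum of $m$ requires $\rho=\rho_*$, and one occurs wherever $\rho-\rho_*$ changes from positive to negative. In a weak field $\rho_*\simeq\bar\rho M/(6R)$, so the void would have to be almost empty. A shallow void, such as can produce a maximum of the FRW-subtracted Brown--York mass \cite{FPM}, produces none for the Wang--Yau mass as long as $\rho>\rho_*$.

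\subsection{Example II: Szekeres black holes}

The quasi-spherical Szekeres dust solutions \cite{Sz} in general have no Killing vector. Their metric is
\[
ds^2=-dt^2+\frac{(R'-RF'/F)^2}{1+f}\,dr^2+\frac{R^2}{F^2}(dx^2+dy^2),\qquad
F=\frac{S^2+(x-x_0)^2+(y-y_0)^2}{2S}.
\]
Here $S>0$, $x_0$ and $y_0$ depend on $r$, and again $\dot R^2=f+2M/R$.

Each surface of constant $t$ and $r$ is a round sphere of radius $R$. Away from shell crossings, differentiating its area element $R^2F^{-2}dx\,dy$ along the two unit normals gives the expansions $2\sqrt{1+f}/R$ and $2\dot R/R$. Both are constant on the sphere. The normal connection vanishes in this frame because the metric is diagonal. The frame of $H$ differs from it by a constant boost, so $\alpha_H=0$.

For $R>2M$ the data are thus (\ref{data}). When $M\ge0$ the Wang--Yau mass is given by (\ref{mass}), however anisotropic the density is.

\subsection{Example III: Surfaces without symmetry}

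For any surface with positive Gauss curvature and $W\le1$, Theorem \ref{main} and $E(0)=m_{LY}$ give
\begin{equation}\label{pinch}
R(1-W)\le m_{WY}\le m_{LY}.
\end{equation}
Both bounds are continuous under smooth perturbations of $(\sigma,|H|,\alpha_H)$, if $\varphi$ is normalized to have mean zero. They coincide for the data (\ref{data}). So for $M>0$ the value (\ref{mass}) is stable: after a small distortion of the surface or of the spacetime, no observer in $\CC$ finds a much lower energy.

The same bounds control large spheres. In a time-symmetric asymptotically flat slice, the Hawking and Brown--York masses of large coordinate spheres both tend to the ADM mass \cite{FST}. If that mass is positive, (\ref{wyhaw}) and (\ref{pinch}) show that the global infimum of $E$ tends to it too.

\section{Discussion and conclusions}

For the untrapped symmetry spheres around a cosmological black hole, the minimization that defines the Wang--Yau mass can be carried out exactly. The minimizing observer is unique, and the mass equals the Liu--Yau mass. Among the curves compared in \cite{FPM}, the Liu--Yau curve is therefore the one that gives the rest mass in the sense of Wang and Yau. By (\ref{rel}), the Misner--Sharp mass is this mass minus the Newtonian binding energy $m^2/2R$ of a shell. By (\ref{kin}), any other observer measures at least the rest mass times the average of the Lorentz factor $\sqrt{1+|\nabla\tau|^2}$.

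For round spheres, Theorem \ref{sphere} removes the restriction to axisymmetric observers in \cite{CWY}. For all surfaces with $W\le1$, Theorem \ref{main} proves positivity of the energy without the admissibility conditions that involve Jang's equation. For time-flat surfaces with $m_H\geq0$ it also shows that the Wang--Yau mass dominates the Hawking mass. The proofs use only data on the surface, so horizons and singularities inside it play no role. By Theorem \ref{sphere}(iii), the threshold $W\le1$ cannot be raised.

Three limitations remain. For surfaces which are not round, such as the coordinate spheres of the Kerr metric, we obtain the bounds (\ref{pinch}) but not the exact mass. The energy (\ref{E}) is not defined on trapped or anti-trapped spheres, so the results stop at the two apparent horizons. Finally, our reference spacetime is Minkowski space, and the corresponding minimization with a de Sitter or FRW reference is not treated here.

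\end{document}
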